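\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\tr{\operatorname{tr}}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}

\begin{document}

\title[Minimal submanifolds and cones at infinity]
{Closed minimal submanifolds and cones at infinity of weakly PIC1 manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a closed minimal surface in a complete non-compact weakly PIC1 manifold forces a Toponogov-type comparison along rays. Consequently every tangent cone at infinity has a pole, the Busemann function is proper, and the manifold has finite topological type. No assumption is made on the volume, and the curvature may be unbounded. The argument applies to minimal submanifolds of dimension at least $k$ under non-negative $k$-th intermediate Ricci curvature, where it yields Milnor's conjecture for this class of manifolds.
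\end{abstract}

\maketitle

\section{Introduction}

The geometry at infinity of a complete manifold with non-negative sectional curvature is governed by Toponogov's theorem. In particular the Busemann function
$$b_p(x)=\lim_{R\to\infty}\big(R-d(x,\partial B(p,R))\big)$$
is proper, which is the starting point of the Cheeger-Gromoll theory \cite{CG}. In this paper we ask when such conclusions survive under the following weaker condition.

\begin{defn}
Let $1\le k\le n-1$. A Riemannian manifold $(M^n,g)$ has $\Ric_k\ge0$ if $\sum_{i=1}^k R(e_i,v,v,e_i)\ge 0$ for all orthonormal $v,e_1,\dots,e_k$.
\end{defn}

The cases $k=1$ and $k=n-1$ are non-negative sectional and Ricci curvature. Our main interest is in \textit{weakly PIC1} manifolds, for which $R(\omega,\overline\omega)\ge0$ for all simple isotropic $\omega\in\Lambda^2(\mathbb C^n)$, see \cite{Topping}. Taking $\omega=v\wedge(e_1+\sqrt{-1}e_2)$ shows that these have $\Ric_2\geq0$.

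Weakly PIC1 manifolds with Euclidean volume growth are accessible to the Ricci flow. He-Lee \cite{HeLee} proved that they are diffeomorphic to $\R^n$, and Chan-Lee-Peachey \cite{CLP} proved that their cones at infinity are resolved by expanding Ricci solitons. Much less is known without a volume assumption, apart from the pinched case settled by Deruelle-Lee-Schulze-Simon-Topping \cite{DLSST}. The Morse theory of Wu \cite{Wu} and Shen \cite{Shen} for $\Ric_k$ applies once the Busemann function is proper, but properness can fail. Pan-Wei \cite{PanWei} gave counterexamples with positive Ricci curvature, and there are now counterexamples with $2$-positive curvature operator \cite{NonProper}, which are in particular PIC1. Under $\Ric\ge0$ even the fundamental group can be infinitely generated, by the counterexample of Bru\`e-Naber-Semola \cite{BNS} to Milnor's conjecture. See \cite{ReiserZarei,Ric2} for other recent work on the topology of manifolds with lower bounds on $\Ric_k$.

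Our main result says that a single closed minimal submanifold rules out these phenomena. Recall that a pointed length space has a \textit{pole} at its base point if every point lies on a ray from the base point.

\begin{thm}\label{thm:main}
Let $(M^n,g)$ be complete, connected and non-compact with $\Ric_k\ge0$. Suppose $M$ contains a closed immersed minimal submanifold of dimension at least $k$. Then for any $p\in M$,
\begin{enumerate}
\item[(a)] every tangent cone at infinity has a pole at its base point;
\item[(b)] $b_p(x)/d(p,x)\to1$ as $x\to\infty$, so that $b_p$ is proper;
\item[(c)] $\pi_1(M)$ is finitely generated;
\item[(d)] $M$ is obtained from a compact domain by attaching a locally finite family of handles of index at most $k-1$. In particular $H_j(M;\mathbb Z)$ is finitely generated for all $j\ge k$.
\end{enumerate}
\end{thm}

The submanifold need not be stable or homologically non-trivial. It may also be replaced by any non-zero compactly supported stationary varifold of dimension at least $k$, see Theorem~\ref{thm:general}. For $k=2$ we recover the finiteness theorem of Cheeger-Gromoll.

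\begin{cor}\label{cor:PIC1}
Let $(M^n,g)$, $n\ge3$, be a complete connected non-compact manifold which is weakly PIC1, or more generally has $\Ric_2\ge0$. If $M$ contains a closed, possibly branched, minimal surface, then $M$ is diffeomorphic to the interior of a compact manifold with boundary. This holds in particular if $M$ is K\"ahler and contains a compact complex curve.
\end{cor}

\begin{rem}
We do not settle Topping's conjecture \cite{Topping} that every complete non-compact strictly PIC1 manifold is diffeomorphic to $\R^n$. Such a manifold contains no closed minimal surface, so our results concern the borderline case. We also do not show that the tangent cones in (a) are unique, or that they are metric cones. What we obtain for \textit{every} complete non-compact manifold with $\Ric_k\ge0$ is an alternative: either (a)--(d) hold, or each compact subset carries a strictly $k$-convex function, as it would under $\Ric_k>0$. See Corollary~\ref{cor:alternative}.
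\end{rem}

For $k=1$, Theorem~\ref{thm:main} is classical and needs no minimal submanifold. For $k=n-1$ the situation is governed by splitting theorems, see Kasue \cite{Kasue}. For intermediate $k$, the comparison geometry of minimal submanifolds along their normal geodesics was developed by Guijarro-Wilhelm \cite{GW}. The new point here is to control the distance from an arbitrary point of $M$.

The idea is as follows. Under $\Ric_k\geq 0$ only traces over $k$-planes of the Hessian of a distance function $d_x$ are bounded above, and a single eigenvalue may be large. At a point of a minimal $k$-submanifold nearest to $x$, however, the tangential trace is non-negative, and this bounds the Hessian in each normal direction. We show that the points at distance $t$ along the rays from our submanifold again form a minimal object $Z_t$, in the weak sense of White \cite{White}. This gives the hinge inequality
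$$D''\le k\,\frac{1-(D')^2}{D},\qquad D(t)=d(x,Z_t).$$
The constant $k$ is worse than Toponogov's constant $1$. But the right hand side vanishes when $D'=-1$, so small angles stay small, and this is all we need.

\medskip
Section 2 collects the comparison results for distance and Busemann functions. In Section 3 we study weakly minimal sets, and in Section 4 we prove the hinge inequality. It is applied to the geometry at infinity in Section 5 and to the topology in Section 6.

\section{Preliminaries on distance and Busemann functions}

From now on $(M^n,g)$ is complete, connected and non-compact with $\Ric_k\ge0$, and geodesics have unit speed. For a subspace $\Pi\subset T_xM$ we write $\tr_\Pi$ for the trace over $\Pi$, and $v^\Pi$ for the orthogonal projection of $v$ to $\Pi$. A smooth function $\varphi$ is \textit{strictly $k$-convex} at $x$ if $\tr_\Pi\nabla^2\varphi>0$ for every $k$-plane $\Pi\subset T_xM$. It is then strictly $j$-convex at $x$ for all $j\geq k$. The two lemmas of this section are standard, compare \cite{Wu,Shen}.

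\begin{lma}\label{lma:dist}
Let $\sigma:[0,\ell]\to M$ be a minimizing geodesic from $x$ to $y\ne x$. There is a smooth function $\rho\ge d(x,\cdot)$ near $y$ such that at $y$,
$$\rho=\ell,\qquad\nabla\rho=\sigma'(\ell),\qquad\nabla^2\rho(\nabla\rho,\cdot)=0,\qquad \nabla^2\rho\le\big(\ell^{-1}+\ell\sup_\sigma|\sec|\big)g,$$
and $\tr_\Pi\nabla^2\rho\le k/\ell$ for every $k$-plane $\Pi\perp\nabla\rho$.
\end{lma}
\begin{proof}
Extend $w\in T_yM$ to a parallel field along $\sigma$, and let $\rho(\exp_yw)$ be the length of the curve $s\mapsto\exp_{\sigma(s)}(\frac s\ell w)$. The second variation formula gives
$$\nabla^2\rho(w,w)=\frac{|w|^2-\langle w,\sigma'\rangle^2}{\ell}-\int_0^\ell\frac{s^2}{\ell^2}R(w,\sigma',\sigma',w)\,ds,$$
and the lemma follows.
\end{proof}

For a non-empty compact set $A$, put $d_A=d(A,\cdot)$ and
$$b_A(x)=\lim_{R\to\infty}\big(R-d(x,\{d_A=R\})\big).$$
The limit exists because the expression is bounded and eventually non-increasing. We call any such $b=b_A$ a \textit{Busemann function}. It is $1$-Lipschitz and satisfies $b_A\le d_A$. Any two Busemann functions differ by a bounded function. An \textit{$A$-ray} is a geodesic $\gamma$ with $d_A(\gamma(t))=t$ for all $t\ge0$. Such rays exist, and $b_A(\gamma(t))=t$ along each of them.

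An \textit{asymptote} of $b$ is a geodesic $\gamma:[0,\infty)\to M$ with $b(\gamma(t))=b(\gamma(0))+t$. It is necessarily minimizing. Let $\A_y$ be the set of initial vectors of asymptotes starting at $y$. Taking limits of shortest geodesics from $y$ to $\{d_A=R\}$ shows that $\A_y\neq\emptyset$. The union of the $\A_y$ is closed in $TM$.

\begin{lma}\label{lma:buse}
Let $b$ be a Busemann function and $K\subset M$ compact. There is $C>0$ such that for all $y\in K$, $v\in\A_y$ and $\e>0$, there is a smooth function $\beta\le b$ near $y$ with $\beta(y)=b(y)$, $\nabla\beta(y)=v$ and
\begin{equation}\label{eqn:buse}
\tr_\Pi\nabla^2\beta\ge-\e-C|v^\Pi|^2\qquad\text{for every $k$-plane }\Pi\subset T_yM.
\end{equation}
\end{lma}
\begin{proof}
Let $\gamma$ be the asymptote with $\gamma'(0)=v$. For $R\ge1$ the function $\beta_R=b(y)+R-d(\gamma(R),\cdot)$ is smooth near $y$, and $\beta_1\le\beta_R\le b$ with equality at $y$. By Lemma~\ref{lma:dist}, at $y$ we have $\nabla^2\beta_R\ge\nabla^2\beta_1\ge-C_0g$, where $C_0$ depends only on $K$. Moreover $\nabla^2\beta_R(v,\cdot)=0$, and the trace of $\nabla^2\beta_R$ over any $k$-plane orthogonal to $v$ is at least $-k/R$.

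Let $\delta=|v^\Pi|$. Choose an orthonormal basis of $\Pi$ of the form $e_1,\dots,e_{k-1}$, $\delta v+\sqrt{1-\delta^2}\,e_k$, where $v,e_1,\dots,e_k$ are orthonormal. Then
\begin{align*}
\tr_\Pi\nabla^2\beta_R&=(1-\delta^2)\sum_{i\le k}\nabla^2\beta_R(e_i,e_i)+\delta^2\sum_{i<k}\nabla^2\beta_R(e_i,e_i)\\
&\ge-\frac kR-kC_0\delta^2 .
\end{align*}
Take $R$ large.
\end{proof}

We will also use the pole group theorem of Sormani \cite{Sormani}.

\begin{thm}\label{thm:Sormani}
If a complete non-compact manifold with $\Ric\ge0$ has infinitely generated fundamental group, then some tangent cone at infinity does not have a pole at its base point.
\end{thm}

\section{Weakly minimal sets}

The following sets are the compact $(k,0)$-sets of White \cite{White}.

\begin{defn}
A non-empty compact set $Z\subset M$ is \textit{$k$-minimal} if the following holds. Whenever $\varphi$ is smooth near $z\in Z$ and $\varphi|_Z$ has a local maximum at $z$, there is a $k$-plane $\Pi\subset T_zM$ with $\tr_\Pi\nabla^2\varphi\le0$.
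\end{defn}

Subtracting $d(z,\cdot)^4$ does not change the $2$-jet at $z$, so it suffices to test strict local maxima. Since $\Ric_k\geq 0$ only controls planes orthogonal to a geodesic, we need to restrict the position of $\Pi$.

\begin{lma}\label{lma:orth}
Let $Z$ be $k$-minimal and let $\varphi|_Z$ have a local maximum at $z$. Let $\psi$ be a smooth function with $|\psi|\le C\,d(z,\cdot)^2$ on $Z$ near $z$. Then there is a $k$-plane $\Pi\subset T_zM$, orthogonal to both $\nabla\varphi$ and $\nabla\psi$, with $\tr_\Pi\nabla^2\varphi\le0$.
\end{lma}
\begin{proof}
Assume $\varphi(z)=0$. For each $N>0$, the function $\varphi+N\big(\varphi^2+\psi^2-C^2d(z,\cdot)^4\big)$ has a local maximum on $Z$ at $z$. Hence there is a $k$-plane $\Pi_N$ with
$$\tr_{\Pi_N}\nabla^2\varphi+2N\big(|(\nabla\varphi)^{\Pi_N}|^2+|(\nabla\psi)^{\Pi_N}|^2\big)\le0 .$$
Let $\Pi$ be a subsequential limit as $N\to\infty$.
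\end{proof}

The next proposition does not use the curvature assumption. Part (i) is due to White \cite{White}, and part (ii) is a duality argument as in Harvey-Lawson \cite{HL}.

\begin{prop}\label{prop:dual}
\begin{enumerate}
\item[(i)] Let $j\ge k$, and let $V$ be a non-zero compactly supported finite measure on the bundle of $j$-planes such that $\int\tr_\Pi\nabla^2\varphi\,dV(\Pi)=0$ for all $\varphi\in C^\infty_c(M)$. Then the projection $Z\subset M$ of its support is $k$-minimal.
\item[(ii)] If a compact set $K$ contains no $k$-minimal set, then some $\varphi\in C_c^\infty(M)$ is strictly $k$-convex at every point of $K$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Otherwise there are $z\in Z$, a small ball $B$ about $z$, and a function $\varphi$ which is strictly $k$-convex on $\overline B$, such that $\varphi<\varphi(z)-2\e$ on $Z\cap\partial B$ for some $\e>0$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,\varphi(z)-\e]$ and $\chi'(\varphi(z))>0$. The extension by zero of $\chi\circ\varphi|_B$ is smooth near $Z$. Its Hessian has non-negative trace on all $j$-planes over $Z$, and positive trace near $z$. This contradicts the assumption on $V$.

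(ii) The functions $\Pi\mapsto\tr_\Pi\nabla^2\varphi$ form a linear subspace of the continuous functions on the compact space of $k$-planes over $K$. Suppose it misses the open cone of positive functions. Then by the Hahn-Banach theorem it is annihilated by a probability measure, and (i) gives a $k$-minimal subset of $K$.
\end{proof}

By (i) and the first variation formula, the support of a non-zero compactly supported stationary varifold of dimension at least $k$ is $k$-minimal. We now give two ways of producing new $k$-minimal sets. The first is a version for $\Ric_k$ of a result of White \cite{White} on distance neighbourhoods.

\begin{lma}\label{lma:tube}
If $Z$ is $k$-minimal, then so is $N_t=\{d_Z\le t\}$ for every $t>0$.
\end{lma}
\begin{proof}
Let $\varphi|_{N_t}$ have a local maximum at $y$. If $d_Z(y)<t$, then $\nabla^2\varphi(y)\le0$ and we are done. Otherwise let $\sigma$ be a geodesic with $\sigma(0)=z\in Z$ and $\sigma(t)=y$. Since $N_t$ contains the closed ball of radius $\e$ about $\sigma(t-\e)$, we have $\nabla\varphi(y)=\lambda\sigma'(t)$ for some $\lambda\ge0$.

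Extend each small $w\in T_zM$ to a parallel field along $\sigma$, and put $c_w(s)=\exp_{\sigma(s)}w$. The length of $c_w|_{[0,t]}$ is
$$t-\tfrac12Q(w,w)+O(|w|^3),\qquad Q(w,w)=\int_0^tR(w,\sigma',\sigma',w)\,ds .$$
Hence the parameter $s(w)$ at which $c_w$ has length exactly $t$ is smooth in $w$, and $s(w)=t+\frac12Q(w,w)+O(|w|^3)$. Define
$$\tilde\varphi(\exp_zw)=\varphi\big(c_w(s(w))\big).$$
If $\exp_zw\in Z$ then $c_w(s(w))\in N_t$, so $\tilde\varphi|_Z$ has a local maximum at $z$. Identifying $T_zM$ with $T_yM$ by parallel transport, we have
$$\nabla\tilde\varphi(z)=\lambda\sigma'(0),\qquad\nabla^2\tilde\varphi(z)=\nabla^2\varphi(y)+\lambda Q .$$
Lemma~\ref{lma:orth} with $\psi=0$ gives a $k$-plane $\Pi\perp\lambda\sigma'(0)$ with $\tr_\Pi\nabla^2\varphi+\lambda\tr_\Pi Q\le0$. Either $\lambda=0$, or $\Pi\perp\sigma'(0)$ and then $\tr_\Pi Q\ge0$. In both cases $\tr_\Pi\nabla^2\varphi\le0$.
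\end{proof}

\begin{lma}\label{lma:argmax}
Let $N$ be $k$-minimal and let $b$ be a Busemann function. Then the set $Y$ of points where $b|_N$ attains its maximum is $k$-minimal.
\end{lma}
\begin{proof}
Let $B$ be a small closed ball about $y\in Y$, and suppose $y$ is the unique maximum point of $\varphi$ on $Y\cap B$. Let $y_\Lambda$ maximize $\varphi+\Lambda b$ on $N\cap B$. Then $y_\Lambda\to y$ as $\Lambda\to\infty$.

Choose $v\in\A_{y_\Lambda}$, and let $\beta$ be given by Lemma~\ref{lma:buse} with $\e=\Lambda^{-2}$. For large $\Lambda$, the function $\varphi+\Lambda\beta$ has a local maximum on $N$ at $y_\Lambda$. By Lemma~\ref{lma:orth} there is a $k$-plane $\Pi\perp\nabla\varphi+\Lambda v$ at $y_\Lambda$ with $\tr_\Pi\nabla^2(\varphi+\Lambda\beta)\le0$. The orthogonality gives $|v^\Pi|\le|\nabla\varphi|/\Lambda$. So by \eqref{eqn:buse},
$$\tr_\Pi\nabla^2\varphi\le\Lambda^{-1}\big(1+C\sup_B|\nabla\varphi|^2\big),$$
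where $C$ is independent of $\Lambda$. Let $\Lambda\to\infty$.
\end{proof}

\section{A hinge comparison along rays}

Let $Z$ be $k$-minimal, let $b$ be any Busemann function, and put $c=\max_Zb$. For $t\ge0$ define
\begin{equation}\label{eqn:Zt}
Z_t=\{y\in M: d_Z(y)\le t,\ b(y)=c+t\}.
\end{equation}

\begin{lma}\label{lma:Zt}
Each $Z_t$ is $k$-minimal, and $d_Z=t$ on $Z_t$. Every $y\in Z_t$ equals $\gamma(t)$ for an asymptote $\gamma$ with $\gamma(s)\in Z_s$ for all $s\ge0$.
\end{lma}
\begin{proof}
We have $b\le c+d_Z$, with equality along the asymptotes which start in $Z_0$. Thus $d_Z=t$ on $Z_t$, and $Z_t$ is the set where $b$ attains its maximum on $\{d_Z\le t\}$. It is $k$-minimal by Lemmas~\ref{lma:tube} and \ref{lma:argmax}.

Given $y\in Z_t$, follow a shortest geodesic from $Z$ to $y$ and then an asymptote from $y$. The $1$-Lipschitz function $b$ increases at unit rate along this curve. The curve is therefore minimizing, and it is the required asymptote.
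\end{proof}

The following is our substitute for Toponogov's theorem.

\begin{thm}\label{thm:hinge}
For $x\in M$, the function $D(t)=d(x,Z_t)$ is $1$-Lipschitz on $[0,\infty)$. On the set $\{D>0\}$ it is locally semiconcave and satisfies, in the sense of measures,
\begin{equation}\label{eqn:hinge}
D''\le k\,\frac{1-(D')^2}{D}.
\end{equation}
\end{thm}
\begin{proof}
By Lemma~\ref{lma:Zt}, the Hausdorff distance between $Z_s$ and $Z_t$ is at most $|s-t|$. So $D$ is $1$-Lipschitz.

Fix $t>0$ with $D(t)>0$. Let $y\in Z_t$ be a point nearest to $x$, let $\gamma$ be as in Lemma~\ref{lma:Zt}, and let $\rho$ be as in Lemma~\ref{lma:dist}. Then $h(s)=\rho(\gamma(s))$ satisfies $h\ge D$ near $t$ and $h(t)=D(t)$. We claim that
\begin{equation}\label{eqn:barrier}
h''(t)\le k\,\frac{1-h'(t)^2}{D(t)} .
\end{equation}

For $0<\e<t$, consider the functions
$$\psi=d(\gamma(t-\e),\cdot)-\e,\qquad\psi_-=\e-d(\gamma(t+\e),\cdot).$$
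They are smooth near $y$, vanish at $y$, and have gradient $\gamma'(t)$ there. Since $b$ is $1$-Lipschitz, $\psi_-\le b-c-t\le\psi$. Hence on $Z_t$ we have
$$0\le\psi\le\psi-\psi_-=O\big(d(y,\cdot)^2\big).$$
Also $\rho|_{Z_t}$ has a local minimum at $y$. Lemma~\ref{lma:orth}, applied to $Z_t$, $-\rho$ and $\psi$, gives a $k$-plane $\Pi$ with
$$\Pi\perp\nabla\rho,\qquad\Pi\perp\gamma'(t),\qquad\tr_\Pi\nabla^2\rho\ge0 .$$

If $|h'(t)|=1$ then $\gamma'(t)=\pm\nabla\rho$, so $h''(t)=0$ and \eqref{eqn:barrier} holds. Otherwise write
$$\gamma'(t)=h'(t)\nabla\rho+\sqrt{1-h'(t)^2}\;e,$$
where $e$ is a unit vector orthogonal to $\nabla\rho$. Then $e\perp\Pi$. Choose an orthonormal basis $e_1,\dots,e_k$ of $\Pi$, ordered so that $\nabla^2\rho(e_k,e_k)$ is the smallest diagonal entry. Then $\sum_{i<k}\nabla^2\rho(e_i,e_i)\ge0$. Applying Lemma~\ref{lma:dist} to the $k$-plane spanned by $e,e_1,\dots,e_{k-1}$ gives
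$$\nabla^2\rho(e,e)\le\frac k{D(t)} .$$
Since $h''(t)=(1-h'(t)^2)\nabla^2\rho(e,e)$, this proves \eqref{eqn:barrier}.

Thus $D$ has an upper barrier with second derivative at most $k/D$ at every $t>0$ with $D(t)>0$. Hence $D$ is locally semiconcave on $\{D>0\}$, including at $t=0$ by continuity, and the singular part of $D''$ is non-positive. At almost every $t$ the function $D$ is twice differentiable, and there $D'=h'$ and $D''\le h''$. This gives \eqref{eqn:hinge}.
\end{proof}

\section{Cones at infinity}

We now show that the rays from a $k$-minimal set fill out $M$ at large scales.

\begin{thm}\label{thm:rays}
Let $Z$ be $k$-minimal and let $\mathcal R$ be the union of all $Z$-rays. Then
$$\lim_{x\to\infty}\frac{d(x,\mathcal R)}{d_Z(x)}=0 .$$
Consequently (a), (b) and (c) of Theorem~\ref{thm:main} hold.
\end{thm}
\begin{proof}
Take $b=b_Z$ in \eqref{eqn:Zt}. Then $c=0$, and $Z_t$ consists of the points $\gamma(t)$ with $\gamma$ a $Z$-ray. Suppose there are $\delta>0$ and $x_i\in M$ with $r_i=d_Z(x_i)\to\infty$ and $d(x_i,\mathcal R)\ge\delta r_i$. Put
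$$D_i(t)=d(x_i,Z_t)\ge\delta r_i,\qquad E_i=1+D_i'\in[0,2],$$
where $D_i'$ is the right derivative. Since $1-(D_i')^2\le2E_i$, Theorem~\ref{thm:hinge} shows that
\begin{equation}\label{eqn:mono}
t\mapsto E_i(t)\exp\Big(-\frac{2kt}{\delta r_i}\Big)\quad\text{is non-increasing.}
\end{equation}

Let $\sigma_i$ be a shortest geodesic from $Z$ to $x_i$. After passing to a subsequence, $\sigma_i$ converges to a $Z$-ray $\gamma$, so $\e_i=d(\sigma_i(1),\gamma(1))\to0$. We have $D_i(0)\ge r_i$ and $D_i(1)\le r_i-1+\e_i$. Hence $\int_0^1E_i\le\e_i$, and $E_i\le\e_i$ at some point of $(0,1)$. By \eqref{eqn:mono}, $E_i\le\e_ie^{2k/\delta}$ on $[1,r_i]$. Therefore
$$\delta r_i\le D_i(r_i)=D_i(1)-(r_i-1)+\int_1^{r_i}E_i\le\e_i+\e_ie^{2k/\delta}r_i,$$
which is impossible for large $i$.

Every point of a tangent cone at infinity is thus a limit of points on $Z$-rays. These rays subconverge to a ray from the base point, which proves (a). Then (c) follows from Theorem~\ref{thm:Sormani}. Finally $b_Z=d_Z$ on $\mathcal R$, so
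$$d_Z-2d(\cdot,\mathcal R)\le b_Z\le d_Z .$$
Since $b_p-b_Z$ and $d(p,\cdot)-d_Z$ are bounded, (b) follows.
\end{proof}

\section{Topology of the ends}

Suppose that $M$ contains a $k$-minimal set. Fix $p\in M$, let $b=b_p$, and consider the closed set of critical points
$$\mathcal C=\{y\in M: 0\text{ lies in the convex hull of }\A_y\}.$$
We cannot make $b$ strictly $k$-convex outside a compact set, since the sets $Z_t$ go off to infinity. A second application of the hinge inequality shows that this obstruction disappears on $\mathcal C$.

\begin{lma}\label{lma:crit}
There is $c_0$ such that $\mathcal C\cap\{b\ge c_0\}$ contains no $k$-minimal set.
\end{lma}
\begin{proof}
By Theorem~\ref{thm:rays} we may choose $c_0>0$ such that $b>(1-\frac1{4k})d(p,\cdot)$ on $\{b\ge c_0\}$. Suppose $Y\subset\mathcal C\cap\{b\ge c_0\}$ is $k$-minimal. Define $Y_t$ as in \eqref{eqn:Zt}, and put $D(t)=d(p,Y_t)$. Let $y\in Y_0$ satisfy $d(p,y)=D(0)=:r$.

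Since $y\in\mathcal C$, some asymptote from $y$ makes an angle at most $\pi/2$ with a minimizing geodesic from $y$ to $p$. By the first variation formula, $D'(0)\le0$. On $[0,r/2]$ we have $D\ge r/2$, so Theorem~\ref{thm:hinge} gives $D(t)\le r+kt^2/r$ there. On the other hand $b\le d(p,\cdot)$, so
$$D(t)\ge b(y)+t>\Big(1-\frac1{4k}\Big)r+t .$$
These two inequalities are incompatible at $t=r/(2k)$.
\end{proof}

\begin{prop}\label{prop:morse}
There is a smooth compact domain $\Omega$ such that $M\setminus\operatorname{int}\Omega$ carries a proper Morse function with the following properties: it attains its minimum exactly on $\partial\Omega$, it is regular there, and all its critical points have index at most $k-1$.
\end{prop}
\begin{proof}
Fix an integer $j_0\ge c_0+2$. For integers $j\ge j_0$, the sets $S_j=\{|b-j|\le2\}$ are compact and form a locally finite family. By Lemma~\ref{lma:crit} and Proposition~\ref{prop:dual}(ii), there are $\varphi_j\in C_c^\infty(M)$ which are strictly $k$-convex on $\mathcal C\cap S_j$. Choose an open set $U\supset\mathcal C$ such that each $\varphi_j$ is strictly $k$-convex on $\overline U\cap S_j$, say $\tr_\Pi\nabla^2\varphi_j\ge a_j>0$ there. Using a partition of unity, choose a smooth vector field $X$ on $M\setminus\mathcal C$ with $\langle X,v\rangle>0$ for all $v\in\A_y$ and $y\notin\mathcal C$.

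Call a smooth function $u$ \textit{admissible} at $y$ if
\begin{enumerate}
\item[(i)] $u$ is strictly $k$-convex at $y$, in case $y\in\overline U$;
\item[(ii)] $Xu(y)>0$, in case $y\notin U$.
\end{enumerate}
This condition is open in $y$ and in the $2$-jet of $u$. At a critical point, an admissible function has index at most $k-1$.

\medskip
\noindent\textit{Step 1: admissible barriers on each $S_j$.} Let $f_j=b+\e_j\varphi_j$, where $\e_j>0$ is small enough that $|f_j-b|\le\frac14$. Given $y\in S_j$ and $v\in\A_y$, let $\beta$ be as in Lemma~\ref{lma:buse} with $K=S_j$, constant $C_j$, and $\e=\e_ja_j/2$. Then $u=\beta+\e_j\varphi_j$ touches $f_j$ from below at $y$.

On the compact set $S_j\setminus U$ the quantity $\langle X,v\rangle$ has a positive lower bound. So $Xu(y)>0$ for $y\in S_j\setminus U$ if $\e_j$ is small. For $y\in\overline U\cap S_j$, we insert $v=\nabla u-\e_j\nabla\varphi_j$ into \eqref{eqn:buse} and get
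$$\tr_\Pi\nabla^2u+2C_j|(\nabla u)^\Pi|^2\ge\tfrac12\e_ja_j-2C_j\e_j^2\sup|\nabla\varphi_j|^2>0$$
if $\e_j$ is small. Fix such an $\e_j$, independent of $y$. Then $e^{N(u-j)}$ is admissible at $y$ for every $N\ge2C_j$.

\medskip
\noindent\textit{Step 2: gluing.} Choose $N_j\ge2C_j$ with $N_{j+1}>3N_j$, and put $h_j=N_j(f_j-j)$. On $W=\{b>j_0+2\}$ define
$$F(y)=\max\{e^{h_j(y)}: y\in S_j\}.$$
Where $b=j+2$ we have $h_j\le\frac94N_j<\frac34N_{j+1}\le h_{j+1}$. Where $b=j-2$ we have $h_j<0<h_{j-3}$. Thus the $j$-th term is not maximal near $\{b=j\pm2\}$, and $F$ is continuous. Moreover $\log F\ge\frac34N_{\lfloor b\rfloor-1}$, so $F\to\infty$ at infinity. By Step 1, at each $y\in W$ the function $F$ is touched from below by a smooth function $F_y$ which is admissible at $y$.

\medskip
\noindent\textit{Step 3: smoothing.} We use Richberg's method \cite{Richberg}. For small $r,\delta>0$ depending on $y$, the function
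$$\tilde F_y=F_y+\delta\big(\tfrac12r^2-d(y,\cdot)^2\big)$$
is admissible on $\overline{B(y,r)}\subset W$. It is larger than $F$ near $y$, and smaller than $F$ near $\partial B(y,r)$. Choose a locally finite family of these balls such that the sets $\{\tilde F_y>F\}$ cover $W$. Let $\tilde F$ be a regularized maximum of the corresponding $\tilde F_y$, with smoothing parameters so small that $\tilde F_y$ does not contribute near the boundary of its ball.

Then $\tilde F$ is smooth and $\tilde F\ge F$. At each point $\nabla\tilde F$ is a convex combination of the $\nabla\tilde F_y$, and $\nabla^2\tilde F$ is bounded below by the same combination of the $\nabla^2\tilde F_y$. Hence $\tilde F$ is admissible on $W$. After a small perturbation in the fine $C^2$ topology, it is also a Morse function.

Let $a$ be a regular value larger than the maximum of $\tilde F$ on $\{b=j_0+3\}$. The complement $\Omega$ of $\{b>j_0+3,\ \tilde F>a\}$ has the required properties.
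\end{proof}

We can now state the general form of our result.

\begin{thm}\label{thm:general}
Let $(M^n,g)$ be complete, connected and non-compact with $\Ric_k\ge0$. If $M$ contains a $k$-minimal set, then (a)--(d) of Theorem~\ref{thm:main} hold. This applies in particular if $M$ carries a non-zero compactly supported stationary varifold of dimension at least $k$.
\end{thm}
\begin{proof}
Parts (a)--(c) are contained in Theorem~\ref{thm:rays}. The handle decomposition in (d) follows from Proposition~\ref{prop:morse}. It gives $H_j(M,\Omega;\mathbb Z)=0$ for $j\ge k$, so $H_j(\Omega;\mathbb Z)\to H_j(M;\mathbb Z)$ is onto in these degrees. The last assertion is Proposition~\ref{prop:dual}(i).
\end{proof}

Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Corollary~\ref{cor:PIC1}]
Closed branched minimal surfaces, and compact complex curves in K\"ahler manifolds, define stationary $2$-varifolds. So Theorem~\ref{thm:general} and Proposition~\ref{prop:morse} apply with $k=2$.

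Take an increasing sequence of large regular values of the Morse function which tends to infinity. Adjoin $\Omega$ to the corresponding sublevel sets, and let $M_i$ be the component containing $\Omega$. The $M_i$ exhaust $M$, and $M_{i+1}$ is obtained from $M_i$ by attaching finitely many handles of index $0$ and $1$.

Since $M_{i+1}$ is connected, each $0$-handle can be cancelled against a $1$-handle. If $m_i$ handles of index $1$ remain, then $\pi_1(M_{i+1})$ is the free product of $\pi_1(M_i)$ with a free group of rank $m_i$. As $\pi_1(M)$ is finitely generated, $m_i=0$ for all large $i$. For these $i$ the region between $M_i$ and $M_{i+1}$ is a product, and hence $M$ is diffeomorphic to the interior of $M_i$.
\end{proof}

Finally, Theorem~\ref{thm:general} and Proposition~\ref{prop:dual}(ii) give a statement with no hypothesis beyond the curvature condition.

\begin{cor}\label{cor:alternative}
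Let $(M^n,g)$ be complete, connected and non-compact with $\Ric_k\ge0$. Then either (a)--(d) of Theorem~\ref{thm:main} hold, or for every compact $K\subset M$ there is a smooth function which is strictly $k$-convex on $K$.
\end{cor}

A strictly $k$-convex function cannot exist near a compactly supported mass-minimizing cycle of dimension at least $k$. So in the second case, no non-zero homology class in these degrees has such a minimizer. Whether such a class can exist in a weakly PIC1 manifold, with its minimizing sequences escaping to infinity, is a question we leave open.

\end{document}
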